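\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\title{An elementary proof of the boundedness of toric foliations}
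\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the boundedness theorem of Chang and Chen for toric Fano adjoint foliated structures by a short induction on the dimension, which also reproves the toric Borisov--Alexeev--Borisov theorem.
The original statement fails for some values of its parameters. We prove it for all values for which it is true and give counterexamples for all others.
\end{abstract}
\maketitle

\section{Introduction}
Fano varieties of fixed dimension with $\eps$-log canonical singularities form a bounded family, by a theorem of Birkar \cite{Bir21}.
For a foliation $\cF$ on a variety $X$, the analogous problem is posed for the divisors
\[K_t=tK_\cF+(1-t)K_X+\Delta\]
attached to the adjoint foliated structures $(X,\cF,\Delta,t)$ of \cite{CHL24}.
The algebraically integrable case is treated in \cite{CHL25}, and there are results in rank one in \cite{ST26}.
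Toric foliations, which may have any rank and need not be algebraically integrable, were studied by Chang and Chen \cite{CC25}.

Given integers $n\geq1$ and $0\leq r\leq n$, and real numbers $\delta>0$ and $t_1,t_2\in[0,1)$, let $\cS=\cS(n,r,\delta,t_1,t_2)$ be the class of triples $(X,\cF,\Delta)$ such that
\begin{itemize}
\item $X$ is a complete toric variety of dimension $n$, $\cF$ is a toric foliation of rank $r$, and $\Delta\geq0$ is a torus-invariant $\bR$-divisor;
\item $-K_{t_1}$ is ample, and $(X,\cF,\Delta,t_2)$ is a $\delta$-lc adjoint foliated structure.
\end{itemize}
The main theorem of \cite{CC25} asserts that the pairs $(X,\cF)$ occurring in $\cS$ are bounded.
Its proof invokes a criterion for $\delta$-log canonicity, established through toroidal foliations, and leaves the essential finiteness to the theorem of Borisov and Borisov \cite{BB92}.

\begin{question}
Can the boundedness of $\cS$ be proved directly, without any finiteness theorem for Fano varieties or lattice polytopes?
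\end{question}

We show that it can. The statement first needs a correction, which involves the condition
\begin{equation}\label{eq:range}
t_1-t_2<(1-t_2)\delta,\quad\text{or}\quad r=n,\quad\text{or}\quad n=1.\tag{$*$}
\end{equation}
This holds whenever $t_1\leq t_2$, and so in the principal case $t_1=t_2$.

\begin{theorem}[{Theorem~\ref{thm:main}}]\label{thm:intro}
For every $(X,\cF,\Delta)\in\cS$ there is an $\bR$-divisor $\Delta'$ such that
\begin{enumerate}
\item $\Delta'\geq0$ and $K_X+\Delta'$ is $\bR$-Cartier;
\item $(X,\Delta')$ is $(1-t_2)\delta$-lc, so that $X$ is potentially klt.
\end{enumerate}
If \eqref{eq:range} holds, or if we consider only the triples with $\Delta=0$, then
\begin{enumerate}
\setcounter{enumi}{2}
\item the varieties $X$ fall into finitely many isomorphism classes, whose number is bounded in terms of $n$, $\delta$, $t_1$ and $t_2$;
\item the pairs $(X,\cF)$ form a bounded family.
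\end{enumerate}
\end{theorem}

In \cite{CC25}, (3) and (4) are stated without \eqref{eq:range}. In that generality they are false, and Theorem~\ref{thm:intro} covers every choice of parameters for which they hold. Indeed, $\cS$ is empty when $\delta>1$, and otherwise we have:

\begin{proposition}[{Proposition~\ref{prop:sharp}}]
If $\delta\leq1$ and \eqref{eq:range} fails, then the varieties $X$ occurring in $\cS$ do not form a bounded family.
\end{proposition}

The core of our proof is Proposition~\ref{prop:basis}, which says that the support function of $K_{t_1}$ is uniformly comparable to the standard norm in a suitable basis of the lattice.
The ray generators then lie in a fixed finite set.
To prove it, we take the vector with the largest coefficient in a positive linear relation, divide the lattice by it, and lift a basis from the quotient.
The only tools are Carath\'eodory's theorem and the pigeonhole principle on a circle.

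The case $\cF=\cT_X$ is the finiteness of $\eps$-lc toric log Fano varieties, of which several proofs are known.
The classical method \cite{Hen83,LZ91,BB92}, simplified by Ambro \cite{Amb16}, bounds the asymmetry of a polytope by simultaneous Diophantine approximation, deduces a volume bound, and then passes from volume to finiteness.
The shortest proof we know of, and the closest to ours, is Ambro's \cite[Lemma 1.1(c) and Proposition 3.1]{Amb25}.
It also constructs a basis by induction, but it restricts to a hyperplane.
That hyperplane is supplied by a flatness theorem \cite[Theorem 5.2(b)]{AI20}, and linear forms are extended from it by a separate argument in plane geometry.
When one passes to a quotient instead, the vector to divide by is found by inspection, and the lifting is the triangle inequality.
We therefore need no flatness theorem, no theorem of Minkowski, no simultaneous approximation and no volumes.
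Our constants are explicit but weaker than Ambro's.

The individual steps have precedents.
Lemma~\ref{lem:vector} is a lattice version of B.~Chen's extraction of a toric divisor of log discrepancy at most $n$ \cite{Che23}, which refines an idea of Birkar and Y.~Chen \cite{BC21}.
Lemma~\ref{lem:quotient} corresponds to the bound of order $\eps^2$ for the base of a fibration of relative dimension one used in \cite{Che23}; the pigeonhole principle was applied to such bases by Alexeev and Borisov \cite{AB14}.
Induction by lattice projections appears in \cite{NZ11} and \cite[Section 2]{Amb22}, and the latter contains a lifting estimate for asymmetry similar to ours.
The choice of $\Delta'$ and the use of the Grassmannian are from \cite{CC25}.
What we add is that one such induction yields the whole finiteness theorem, together with the exact range \eqref{eq:range}.

\section{Preliminaries}
The ground field $k$ is algebraically closed of characteristic zero, and all varieties are normal.
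A pair is \emph{$\eta$-lc} if every prime divisor over it, exceptional or not, has log discrepancy at least $\eta$.
For $0<\eta\leq1$ this holds as soon as, on one log resolution, the crepant pullback of the boundary has all coefficients at most $1-\eta$; see \cite[Corollary 2.31]{KM98}.

\subsection{Foliations}
A \emph{foliation} on $X$ is a saturated subsheaf $\cF\subseteq\cT_X$ closed under the Lie bracket.
It induces a foliation $\cF_Y$ on every birational model $Y$ of $X$.
A non-zero rational section $\xi$ of $\det\cF$ determines compatible canonical divisors $K_{\cF_Y}=-\on{div}_Y(\xi)$ on all these models.
For a prime divisor $E\subseteq Y$, put $\iota(E)=0$ if $\cF_Y$ is tangent to $E$ at its generic point, and $\iota(E)=1$ otherwise.

A class of pairs $(X,\cF)$ is \emph{bounded} if there are a projective morphism $\cX\to B$ of schemes of finite type over $k$ and a coherent subsheaf $\cG\subseteq\cT_{\cX/B}$ such that each pair is isomorphic to a closed fiber $(\cX_b,\cG_b)$.

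\subsection{Toric varieties}
Let $X=X_\Sigma$, where $\Sigma$ is a complete fan in $N_\bR$ and $N\simeq\bZ^n$, and let $M$ be the dual lattice.
A ray $\rho\in\Sigma(1)$ has a primitive generator $v_\rho$ and defines a prime divisor $D_\rho$. We take $K_X=-\sum_\rho D_\rho$.

The \emph{support function} $\phi_D\colon N_\bR\to\bR$ of a torus-invariant $\bR$-Cartier divisor $D$ is linear on each cone and satisfies $\phi_D(v_\rho)=-\on{mult}_{D_\rho}D$.
It is unchanged when $D$ is pulled back to a refinement of $\Sigma$, and
\begin{equation}\label{eq:nef}
\phi_D(x+y)\leq\phi_D(x)+\phi_D(y)\quad\text{for all $x,y\in N_\bR$, if $-D$ is nef.}
\end{equation}
For Cartier divisors, see \cite[Sections 4.2 and 6.1--6.3]{CLS11}.
The real case follows by linearity, since the invariant nef divisors form a rational polyhedral cone.

\subsection{Toric foliations}
Identify $N_k=N\otimes k$ with the space of invariant vector fields on the torus.
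The \emph{toric}, that is torus-invariant, foliations of rank $r$ are the saturations $\cF_W$ of $W\otimes\cO_X$ in $\cT_X$, where $W\subseteq N_k$ is a subspace of dimension $r$ \cite[Proposition 3.1]{CC23}.
We always let $\xi$ be a generator of $\bigwedge^rW$. Then, on every toric model,
\begin{equation}\label{eq:KF}
\iota(D_\rho)=1\iff v_\rho\in W,\qquad K_{\cF_W}=-\sum_\rho\iota(D_\rho)D_\rho;
\end{equation}
see \cite[Corollary 3.3 and Proposition 3.7]{CC23}.
To check this, use a chart $\mathbb A^1\times\mathbb G_m^{n-1}$ in which $D_\rho=\{z=0\}$ and $v_\rho=z\partial_z$.
If $v_\rho\notin W$, the fields in a basis of $W$ remain independent along $D_\rho$ and are tangent to it.
If $v_\rho\in W$, we include it in the basis, and saturation replaces it by $\partial_z$.

\section{Adjoint foliated structures}
We use the conventions of \cite{CC25}.

\begin{definition}
An \emph{adjoint foliated structure} $(X,\cF,\Delta,t)$ consists of a foliation $\cF$ on a projective variety $X$, an $\bR$-divisor $\Delta\geq0$ and a number $t\in[0,1]$ for which $K_t$ is $\bR$-Cartier.
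For a birational morphism $\pi\colon Y\to X$ and a prime divisor $E\subseteq Y$, set
\[a(E,\cF,\Delta,t)=\on{mult}_E\bigl(tK_{\cF_Y}+(1-t)K_Y-\pi^*K_t\bigr)+t\iota(E)+1-t.\]
The structure is \emph{$\delta$-lc} if $a(E,\cF,\Delta,t)\geq(t\iota(E)+1-t)\delta$ for all such $E$.
\end{definition}

If $t<1$, testing any prime divisor on $X$ shows that a $\delta$-lc structure has $\delta\leq1$.
Beyond this, the main theorem only requires us to test toric divisors, so no toroidal geometry is needed.

\begin{lemma}\label{lem:test}
If $(X,\cF,\Delta,t)$ is toric and $\delta$-lc, then $\phi_{K_t}\geq(1-t)\delta$ on $N\setminus\{0\}$.
\end{lemma}
\begin{proof}
By homogeneity it suffices to consider a primitive $v\in N$.
Let $\pi\colon Y\to X$ be given by the star subdivision at $v$, and let $E$ be the divisor of the ray through $v$.
By \eqref{eq:KF}, $E$ has coefficient $-(t\iota(E)+1-t)$ in $tK_{\cF_Y}+(1-t)K_Y$. Hence
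\[\phi_{K_t}(v)=-\on{mult}_E\pi^*K_t=a(E,\cF,\Delta,t)\geq(1-t)\delta.\qedhere\]
\end{proof}

\section{Boundedness of Fano adjoint foliated structures}
We begin with an example showing why the parameters must be restricted.
We then carry out the induction on lattices and deduce Theorem~\ref{thm:main}.

\begin{example}[An unbounded family]\label{ex:Fm}
Let $\sigma$ be the negative section and $f$ a fiber of the Hirzebruch surface $X=\bF_m$, $m\geq1$.
The divisor $-(K_X+\sigma)\sim\sigma+(m+2)f$ is ample, as it has degree $2$ on $\sigma$ and $1$ on $f$.
Let $\cF=\cF_W$ for a line $W$ of irrational slope, so that $K_\cF=0$, and let $\Delta=\frac12\sigma$.
Then $-K_{1/2}=-\frac12(K_X+\sigma)$ is ample.
The structure $(X,\cF,\Delta,0)$ is $\frac12$-lc because the pair $(X,\frac12\sigma)$ is.
So every $\bF_m$ occurs in $\cS(2,1,\frac12,\frac12,0)$.
\end{example}

\begin{definition}\label{def:gauge}
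Let $N$ be a lattice of rank $n\geq1$ and let $0<\eps\leq1$.
An \emph{$\eps$-gauge} on $N$ is a function $h\colon N_\bR\to\bR_{\geq0}$ such that
\begin{itemize}
\item[(a)] $h(x+y)\leq h(x)+h(y)$ and $h(sx)=sh(x)$ for all $x,y\in N_\bR$ and $s\geq0$;
\item[(b)] the vectors $v\in N$ with $h(v)\leq1$ generate $N_\bR$ as a convex cone;
\item[(c)] $h\geq\eps$ on $N\setminus\{0\}$.
\end{itemize}
\end{definition}

The difficulty is that $h(-x)$ may be much larger than $h(x)$. There is, however, always one direction in which both are small.

\begin{lemma}\label{lem:vector}
For any $\eps$-gauge $h$ there is a primitive $v\in N$ with $h(v)\leq1$ and $h(-v)\leq n$. In particular,
\begin{equation}\label{eq:line}
\eps|s|\leq h(sv)\leq n|s|\quad\text{for all }s\in\bR.
\end{equation}
\end{lemma}
\begin{proof}
By (b), the origin is a convex combination of non-zero lattice vectors with $h\leq1$.
By Carath\'eodory's theorem, at most $n+1$ of them are needed, say $v_0,\dots,v_\ell$ with $\ell\leq n$.
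Let $v_0$ have the largest coefficient.
Then $-v_0=\sum_{i=1}^\ell\mu_iv_i$ with $0\leq\mu_i\leq1$, so $h(-v_0)\leq n$.
Take for $v$ the primitive vector on the ray through $v_0$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $n\geq2$, let $h$ and $v$ be as in Lemma~\ref{lem:vector}, and let $x\mapsto\bar x$ be the projection along $v$. Then
\[\bar h(\bar x)=\min_{s\in\bR}h(x+sv)\]
is an $\frac{\eps^2}{4n}$-gauge on $\bar N=N/\bZ v$.
Each $y\in\bar N$ has a lift $x\in N$ with $h(x)\leq\bar h(y)+1$.
\end{lemma}
\begin{proof}
The minimum exists because $h(x+sv)$ is convex in $s$ and at least $\eps|s|-h(-x)$.
Rounding a minimizing $s$ up to an integer increases $h(x+sv)$ by at most $h(v)\leq1$, which gives the last assertion.
Properties (a) and (b) pass directly from $h$ to $\bar h$.

For (c), let $x\in N\setminus\bZ v$ and $s\in\bR$, and put $Q=2n/\eps$.
Two of the points $0,s,\dots,\lfloor Q\rfloor s$ of the circle $\bR/\bZ$ are within $1/Q$ of each other.
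So there are integers $p,q$ with $1\leq q\leq Q$ and $|p-qs|\leq1/Q$.
The lattice vector $qx+pv$ is non-zero, and therefore
\[\eps\leq h(qx+pv)\leq q\,h(x+sv)+h\bigl((p-qs)v\bigr)\leq Q\,h(x+sv)+\frac{\eps}{2}\]
by \eqref{eq:line}. Thus $h(x+sv)\geq\eps/(2Q)=\eps^2/(4n)$.
\end{proof}

\begin{proposition}\label{prop:basis}
There is a constant $C=C(n,\eps)\geq1$ with the following property.
For every $\eps$-gauge $h$ on a lattice $N$ of rank $n$, there is a basis $e_1,\dots,e_n$ of $N$ such that
\[C^{-1}\|x\|\leq h(x)\leq C\|x\|\quad\text{for all }x\in N_\bR,\]
where $\|\sum x_ie_i\|=\sum|x_i|$.
\end{proposition}
\begin{proof}
Let $e_1=v$ be given by Lemma~\ref{lem:vector}. If $n=1$, we can take $C=1/\eps$ by \eqref{eq:line}.

Let $n\geq2$. By Lemma~\ref{lem:quotient} and induction, the statement holds for $\bar h$, with a basis $f_2,\dots,f_n$ of $\bar N$ and the constant $c=C(n-1,\eps^2/(4n))$.
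By the same lemma, $f_i$ and $-f_i$ have lifts $e_i,e_i'\in N$ with $h(e_i),h(e_i')\leq2c$.
Then $e_1,\dots,e_n$ is a basis of $N$.

We have $e_i+e_i'=s_iv$ for some $s_i$, and $\eps|s_i|\leq4c$ by \eqref{eq:line}. Hence
\[h(-e_i)=h(e_i'-s_iv)\leq2c+n|s_i|\leq A,\qquad\text{where } A=6nc/\eps.\]
So $h(\pm e_i)\leq A$ for $i=1,\dots,n$, which gives $h(x)\leq A\|x\|$ for all $x$.

Conversely, write $x=sv+y$ with $y$ in the span of $e_2,\dots,e_n$. Then
\[\|y\|=\|\bar x\|\leq c\,\bar h(\bar x)\leq c\,h(x),\qquad
\eps|s|\leq h(sv)\leq h(x)+h(-y)\leq(1+Ac)\,h(x).\]
As $\|x\|=|s|+\|y\|$, both bounds hold with $C=c+(1+Ac)/\eps$.
\end{proof}

For $\lambda\in(0,1]$, let $\cS_\lambda\subseteq\cS$ consist of the triples for which every $D_\rho$ has coefficient at least $\lambda$ in $-K_{t_1}$.

\begin{theorem}[Main Theorem]\label{thm:main}
Put $\eta=(1-t_2)\delta$. For $(X,\cF_W,\Delta)\in\cS$, let $\Delta'=\Delta+t_2\sum_{v_\rho\notin W}D_\rho$. Then
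\begin{enumerate}
\item $\Delta'\geq0$ and $K_X+\Delta'$ is $\bR$-Cartier;
\item $(X,\Delta')$ is $\eta$-lc, so that $X$ is potentially klt.
\end{enumerate}
If \eqref{eq:range} holds, then
\begin{enumerate}
\setcounter{enumi}{2}
\item up to lattice isomorphism, the number of fans occurring in $\cS$ is finite and bounded in terms of $n$, $\delta$, $t_1$ and $t_2$;
\item the pairs $(X,\cF_W)$ occurring in $\cS$ form a bounded family.
\end{enumerate}
Without \eqref{eq:range}, statements \textup{(3)} and \textup{(4)} hold for the triples with $\Delta=0$, and for each $\cS_\lambda$, with a bound that also depends on $\lambda$.
\end{theorem}
\begin{proof}
Write $\phi_i=\phi_{K_{t_i}}$. By \eqref{eq:KF} and Lemma~\ref{lem:test},
\begin{equation}\label{eq:values}
\phi_i(v_\rho)=1-t_i\bigl(1-\iota(D_\rho)\bigr)-\on{mult}_{D_\rho}\Delta\leq1,\qquad\phi_2\geq\eta\ \text{ on }N\setminus\{0\}.
\end{equation}
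\begin{enumerate}
\item Clearly $\Delta'\geq0$, and $K_X+\Delta'=K_{t_2}$ by \eqref{eq:KF}.

\item On a toric log resolution, the crepant pullback of $\Delta'$ is $\sum_\rho(1-\phi_2(v_\rho))D_\rho$, summed over the rays of the refined fan. Its coefficients are at most $1-\eta$.

\item Consider first a triple in $\cS_\lambda$.
Then $\phi_1(v_\rho)\geq\lambda\geq\lambda\phi_2(v_\rho)$ for every ray.
Both functions are linear on the cones of $\Sigma$, so $\phi_1\geq\lambda\phi_2\geq0$ everywhere.
Together with \eqref{eq:nef}, \eqref{eq:values} and the completeness of $\Sigma$, this shows that $\phi_1$ is a $\lambda\eta$-gauge.
In the basis of Proposition~\ref{prop:basis}, every $v_\rho$ lies in the finite set
\[\{x\in\bZ^n:\|x\|\leq C(n,\lambda\eta)\}.\]
Each cone of $\Sigma$ is generated by a subset of this set, so the number of possible fans is bounded in terms of $n$ and $\lambda\eta$.

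The other cases reduce to this one. By \eqref{eq:values},
\begin{equation}\label{eq:coefficient}
\phi_1(v_\rho)\geq\eta-(t_1-t_2)\bigl(1-\iota(D_\rho)\bigr).
\end{equation}
If $t_1-t_2<\eta$, then $\cS=\cS_\lambda$ for $\lambda=\eta-\max\{t_1-t_2,0\}$.
If $r=n$, then $\iota(D_\rho)=1$ for all $\rho$, so $\cS=\cS_\eta$.
If $n=1$, there is only one complete fan.
Finally, the triples with $\Delta=0$ lie in $\cS_{1-t_1}$ by \eqref{eq:values}.

\item By (3) we may fix $X=X_\Sigma$, and it remains to put the $\cF_W$, for $W\in\on{Gr}(r,N_k)$, into finitely many families.
Let $B$ be an integral locally closed subscheme of the Grassmannian.
On $X\times B$, let $\cG\subseteq\on{pr}_X^*\cT_X$ be the saturation of the image of the tautological bundle.
After shrinking $B$, the quotient $\on{pr}_X^*\cT_X/\cG$ is flat over $B$ with torsion-free fibers, by generic flatness and the openness of purity in flat families \cite[Proposition 2.3.1]{HL10}.
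For $W\in B$, the fiber $\cG_W$ is then a saturated subsheaf of $\cT_X$ equal to $W\otimes\cO$ on the torus, so $\cG_W=\cF_W$.
By Noetherian induction, finitely many such $B$ cover the Grassmannian.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Ampleness entered only through \eqref{eq:nef}, so the theorem remains true when $-K_{t_1}$ is a nef $\bR$-Cartier divisor.
\end{remark}

\section{Unbounded families}
This section is not used in the proof of Theorem~\ref{thm:main}. It extends Example~\ref{ex:Fm} to all parameters outside \eqref{eq:range}.

\begin{proposition}\label{prop:sharp}
Let $n\geq2$, $0\leq r<n$ and $0<\delta\leq1$, and suppose that $t_1-t_2\geq(1-t_2)\delta$.
Then $X_m=\bF_m\times(\bP^1)^{n-2}$ occurs in $\cS$ for every $m\geq1$. These varieties do not form a bounded family.
\end{proposition}
\begin{proof}
Choose $\alpha_1,\dots,\alpha_n\in k$ linearly independent over $\bQ$, and a subspace $W$ of dimension $r$ in the hyperplane $\sum\alpha_ix_i=0$ of $N_k$.
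Then $W\cap N=\{0\}$, so the foliation $\cF=\cF_W$ on $X=X_m$ has $K_\cF=0$.
Put $S=\sigma\times(\bP^1)^{n-2}$ and $\Delta=(1-t_1)S$.
As in Example~\ref{ex:Fm}, the divisor $-K_{t_1}=-(1-t_1)(K_X+S)$ is ample.

\begin{claim}
For every birational morphism $Y\to X$ and every prime divisor $E\subseteq Y$, we have $\on{mult}_EK_{\cF_Y}\geq0$.
\end{claim}
\begin{proof}[Proof of Claim]
The case $r=0$ is trivial.
Define $u\in N$ by $\langle\mu,u\rangle=\on{ord}_E\chi^\mu$ for $\mu\in M$.
Set $\omega_\mu=d\chi^\mu/\chi^\mu$, and extend this linearly to $\mu\in M\otimes k$.
If $z$ is a uniformizer at the generic point of $E$, then $\omega_\mu-\langle\mu,u\rangle\,dz/z$ is regular there.

Write $\xi=w_1\wedge\dots\wedge w_r$ for a basis $w_1,\dots,w_r$ of $W$.
Since $W\cap ku=\{0\}$, there are $\mu_1,\dots,\mu_r\in M\otimes k$ that vanish on $u$ and restrict to the dual basis on $W$.
The form $\omega_{\mu_1}\wedge\dots\wedge\omega_{\mu_r}$ is regular at the generic point of $E$ and takes the value $1$ on $\xi$.
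So $\xi$ does not vanish along $E$, which is the claim.
\end{proof}

Put $\beta=(1-t_1)/(1-t_2)$, so that $K_{t_2}=(1-t_2)(K_X+\beta S)$.
Our hypothesis says that $\beta\leq1-\delta$.
Since $X$ and $S$ are smooth, every prime divisor $E$ over $X$ has log discrepancy $a(E,X,\beta S)\geq\delta$.
By the claim,
\begin{align*}
a(E,\cF,\Delta,t_2)&=t_2\bigl(\on{mult}_EK_{\cF_Y}+\iota(E)\bigr)+(1-t_2)\,a(E,X,\beta S)\\
&\geq\bigl(t_2\iota(E)+1-t_2\bigr)\delta.
\end{align*}
Hence $(X_m,\cF,\Delta)\in\cS$.

Finally, $-K_{\bF_m}\sim2\sigma+(m+2)f$ gives $h^0(X_m,-K_{X_m})\geq m+3$.
On a bounded family of smooth projective varieties, $h^0(-K)$ is bounded by semicontinuity. So the $X_m$ are not bounded.
\end{proof}

\begin{remark}
The proof of (3) in \cite{CC25} also relies on a positive lower bound for the coefficients of $-K_{t_1}$.
Through an arithmetic slip, the bound stated there exceeds the correct one, \eqref{eq:coefficient}, by $1-t_2$.
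In the examples above, the coefficient of $S$ in $-K_{t_1}$ is zero.
\end{remark}

\end{document}
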